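\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,natbib,enumitem,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\KL}{\mathrm{KL}}
\DeclareMathOperator{\logit}{logit}

\begin{document}
\title{Optimal Design of Bayesian Clinical Trials\\ from Simulations at Two Cluster Counts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The power of a Bayesian trial with clustered data is costly to simulate. Hagar and Golchi proposed simulating at two cluster counts and interpolating the logits of posterior probabilities. Their theorem gives a limiting slope for a normal proxy to these logits. We treat the exact posterior probability and expand its sampling distribution to all orders, uniformly over null, local, and fixed alternatives. The expansion leads to a new interpolation procedure. With simulations at $k$ counts of order $n$, it recovers power to within $O(n^{1/2-k})$, provided that the data have a continuous component or the threshold is smoothly randomized. We prove that this rate is minimax optimal. Two simulated counts then give the exact optimal number of clusters for all but a vanishing fraction of power targets, whereas one count cannot. For discrete data with a sharp threshold, the error is $O(n^{-1/2})$, and this rate cannot be improved in general.
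\end{abstract}

\section{Introduction}

Bayesian trials often declare success when a posterior probability exceeds a threshold, and their sample sizes are chosen by simulating this probability \citep{wang}. With clustered data, each repetition requires a hierarchical model to be fitted. It is therefore useful to know how much can be learned from simulations at only a few sample sizes.

\citet{HS24} proposed joining the quantiles of the logit of the posterior probability at two sample sizes by straight lines, and \citet{HG} extended this approach to clustered data. The main theorem of \citet{HG} concerns a proxy in which both the posterior and the maximum likelihood estimator are exactly normal. For an estimand $\delta$ with asymptotic variance $\Lambda$ and the hypothesis $\delta\in(\delta_L,\delta_U)$, it states that the derivative of the proxy logit in the cluster count tends to
\begin{equation}\label{eq:old}
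\pm\min\{(\delta_U-\delta)^2,(\delta_L-\delta)^2\}/(2\Lambda).
\end{equation}
Similar proxies support extensions to sequential and platform trials \citep{HGK,HMGM}. \citet{HS23} gave a consistency result for such a proxy, and \citet{gentile} approximated operating characteristics by simulating quadratic log-likelihoods. To our knowledge, this literature provides no error rate for interpolating the true power across sample sizes.

We provide the optimal rate. We first replace \eqref{eq:old} with an expansion for the exact posterior probability. We then use it to construct an interpolation procedure, bound the error of that procedure at every cluster count, and prove matching lower bounds.

Several ingredients are classical. Kullback--Leibler rates for posterior odds appear in \citet{berk} and \citet{bahadur}, and \citet{lambert} studied the analogous fluctuations of log $p$-values. Signed-root approximations to tail probabilities were developed by \citet{BN}, \citet{BG}, and \citet{DM}. \citet{clarke} expanded expected posterior functionals at a fixed parameter. Extrapolating a distribution across sample sizes through its Edgeworth expansion is due to \citet{BY}; see also \citet{bertail}. The parity of Edgeworth terms is well known \citep{hall}. Our proofs adapt devices of \citet{bleistein}, \citet{bergstrom}, \citet{gotze}, and \citet{bally}. Our contributions are the uniform expansion for the exact posterior probability, the procedure that exploits its parity, and the minimax theory.

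Section \ref{sec:data} gives the notation and assumptions, and Section \ref{sec:true} describes the true sampling distribution. We present the procedure in Section \ref{sec:ssd} and establish its optimality in Section \ref{sec:opt}. Sections \ref{sec:ext} and \ref{sec:disc} cover extensions and limitations. All proofs are in Appendix A.

\section{Data, Estimands, and Assumptions}\label{sec:data}

The data $\mathcal D_c=(D_1,\dots,D_c)$ consist of $c$ independent clusters. Each $D_j$ records the size, treatments, covariates, and outcomes of a cluster. Its density, with the random effects integrated out, is $f(\cdot;\vartheta)$ for $\vartheta\in\Theta\subseteq\R^d$. The analysis prior is a probability density $p$, and the data are generated under $\vartheta=\theta$. The scalar estimand $\delta(\vartheta)$ may be a marginal treatment effect. We write
\[
\ell_c(\vartheta)=\frac1c\sum_{j=1}^c\log f(D_j;\vartheta),\qquad M_\theta=\E_\theta\ell_c,\qquad \KL(\theta,\vartheta)=M_\theta(\theta)-M_\theta(\vartheta).
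\]
Let $\phi$ and $\Phi$ be the standard normal density and distribution function, and let $\bar\Phi=1-\Phi$. For an endpoint $t$, define the probit
\[
T_c=T_c(t)=\Phi^{-1}\{\Pr(\delta(\vartheta)<t\mid\mathcal D_c)\}.
\]
The posterior probability of $H_1:\delta\in(\delta_L,\delta_U)$ is then $\tau_c=\Phi(T_c(\delta_U))-\Phi(T_c(\delta_L))$. One endpoint may be infinite.

Fix a bounded open set $\Theta_0$ with smooth boundary and $\bar\Theta_0\subset\Theta$. A \emph{scenario} is a pair $(\theta,t)$ in a compact set $\Xi\subset\Theta_0\times\R$. We always assume that $(\theta,t)\in\Xi$ for each finite endpoint $t$ of $H_1$. Define
\[
K=\min\{\KL(\theta,\vartheta):\vartheta\in\bar\Theta_0,\ (\delta(\vartheta)-t)(\delta(\theta)-t)\le0\},\qquad \rho=\operatorname{sign}(t-\delta(\theta))\sqrt{2K}.
\]
We assume the following conditions throughout.
\begin{enumerate}[label=(A\arabic*)]
\item On $\bar\Theta_0$, the functions $\log f(D;\cdot)$, $\log p$, and $\delta$ are smooth, and $\nabla\delta\ne0$. Each $C^N(\bar\Theta_0)$ norm of $\log f(D;\cdot)$ has moments of all orders, uniformly over $\Xi$.
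\item $\KL(\theta,\vartheta)>0$ for $\vartheta\in\bar\Theta_0\setminus\{\theta\}$. The variance $\mathcal I$ of the score equals $-\nabla^2M_\theta(\theta)$ and is positive definite.
\item If $\delta(\theta)\ne t$, the minimum $K$ is attained at a single point $\theta^*$, which lies in $\Theta_0$ and on the surface $\delta=t$. At $\theta^*$, the function $\KL(\theta,\cdot)$ has a nonzero gradient and its restriction to the surface has a positive definite Hessian.
\item For some $\eta>0$ and every $N$, uniformly over $\Xi$,
$\Pr_\theta\{\sup_{\vartheta\notin\Theta_0}\ell_c(\vartheta)>M_\theta(\theta)-K-\eta\}=O(c^{-N})$.
\end{enumerate}
These conditions are stronger than those for the Bernstein--von Mises theorem, but they allow discrete data. Condition (A3) follows from (A1) and (A2) when $t$ is close to $\delta(\theta)$, as in a trial that needs many clusters. Condition (A4) is a consistency condition of Wald type.

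With $\Lambda=\nabla\delta^\top\mathcal I^{-1}\nabla\delta$ evaluated at $\theta$, define
\[
\psi(D)=\begin{cases}\rho^{-1}[\log\{f(D;\theta)/f(D;\theta^*)\}-K],&\rho\ne0,\\ -\Lambda^{-1/2}\nabla\delta^\top\mathcal I^{-1}\nabla\log f(D;\theta),&\rho=0,\end{cases}
\qquad \sigma^2=\operatorname{Var}_\theta\psi(D).
\]
Some results need the data to have a continuous component, such as an outcome or a covariate. We say explicitly when the next condition is used.
\begin{enumerate}[label=(A\arabic*),start=5]
\item For each scenario, we can write $D=(y,d')$ with $y\in\R$ and find a compact interval $I$ and a set $I'$ with the following properties on $I\times I'$. The dominating measure is Lebesgue measure times a finite nonzero measure. The function $\log f$ and each of its derivatives in $(y,\vartheta)$ are bounded for $\vartheta\in\bar\Theta_0$. The derivative $\partial_y\psi$ has constant sign and is bounded away from zero.
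\end{enumerate}

Unless a scenario is fixed, all $O(\cdot)$ terms and constants $C,\kappa>0$ are uniform in $c\ge1$ and over $\Xi$. They are also uniform over any family of priors for which $\log p$ is bounded in each $C^N(\bar\Theta_0)$.

\section{The True Sampling Distribution}\label{sec:true}

We begin with a lemma showing that the exact probit is, up to a negligible error, a smooth function of a sample mean and of $1/c$.

\begin{lemma}\label{lem:rep}
For every $N$, there are a separable Hilbert space $\mathcal H$, centered elements $X_j=X(D_j)$ of $\mathcal H$ with bounded moments of every order, and a function $F:\mathcal H\times[-1,1]\to\R$ with bounded derivatives up to order $N$, such that
\[
T_c=\sqrt c\,F(\bar X,1/c)+O(c^{-N})
\]
outside an event of probability $O(c^{-N})$. Moreover, $F(0,0)=\rho$, $\partial_1F(0,0)X_j=\psi(D_j)$, and $\kappa\le\sigma\le C$.
\end{lemma}

Let $m_c$ be the mean of $T_c$ after truncation to $[-c,c]$, and let $V_c=T_c-m_c$. The truncation only serves to avoid further tail conditions. Let $\phi_\sigma$ be the $\mathcal N(0,\sigma^2)$ density, and let $\|\varphi\|_L$ be the largest supremum norm among the derivatives of $\varphi$ of orders $0,\dots,L$.

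\begin{theorem}\label{thm:exp}
Write $x=c^{-1/2}$ and fix $J\ge1$.
\begin{enumerate}[label=(\alph*)]
\item $\sup_v|\Pr_\theta(T_c\le v)-\Phi((v-\sqrt c\rho)/\sigma)|=O(x)$.
\item There are an odd polynomial $b$ and polynomials $q_0=1,q_1,\dots,q_{J-1}$, with bounded degrees and coefficients that do not depend on $c$, such that
\begin{equation}\label{eq:mean}
m_c=\sqrt c\,\rho+b(x)+O(x^J)
\end{equation}
and, for every smooth $\varphi$ and $\nu_j(\varphi)=\int\varphi q_j\phi_\sigma$,
\begin{equation}\label{eq:exp}
\E_\theta\varphi(\pm V_c)=\sum_{j<J}(\pm x)^j\nu_j(\varphi)+O(x^J\|\varphi\|_{3J}).
\end{equation}
\item Under (A5), \eqref{eq:exp} also holds uniformly over indicators $\varphi$ of half-lines, with remainder $O(x^J)$.
\end{enumerate}
\end{theorem}

We prove Theorem \ref{thm:exp} in Appendix A.2. It places no restriction on the size of $\sqrt c\rho$, so it covers the null boundary, local alternatives, and fixed alternatives together. It also yields the counterpart of \eqref{eq:old} for the exact posterior probability.

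\begin{corollary}\label{cor:logit}
Fix $u\in(0,1)$ and $\theta$ with $\delta(\theta)\notin\{\delta_L,\delta_U\}$. Let $K$, $\rho$, and $\sigma$ refer to the finite endpoint with the smallest $K$, assumed unique. The $u$-quantile $l_c(u)$ of $\logit\tau_c$ satisfies
\[
l_c(u)=\pm\left(cK+\tfrac12\log c\right)+\sqrt c\,|\rho|\sigma\,\Phi^{-1}(u)+O(1),
\]
with the plus sign if $H_1$ is true and the minus sign otherwise. Under (A5), we also have $l_{c+1}(u)-l_c(u)=\pm K+O(c^{-1/2})$.
\end{corollary}

The true slope can differ substantially from the proxy slope. For Bernoulli data with event rate $2\%$ and endpoint $6\%$, we have $K\approx0.019$, whereas \eqref{eq:old} gives about $0.041$.

The $\sqrt c$ term also matters. Take $H_1:\delta<t$, threshold $\gamma=0.975$, and target power $0.8$, and let $\rho\downarrow0$. By Theorem \ref{thm:exp}(a), the optimal count is $c^*\sim7.85/\rho^2$, and $l_c(0.2)\to\logit\Phi(\sqrt a-0.842)$ when $c\rho^2\to a$. This limit is not linear in $a$. Its chord through $c^*/2$ and $2c^*$ reaches $\logit\gamma$ at about $1.01c^*$, and its chord through $c^*/8$ and $c^*/4$ does so at about $0.77c^*$. Linear interpolation of logits is thus accurate when the simulated counts bracket the answer, but its relative error does not vanish.

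\section{Sample Size Determination Procedure}\label{sec:ssd}

We now let $T_c$, $m_c$, and $V_c$ be vectors with one entry for each finite endpoint. The probability of declaring success is
\[
\pi_c=\E_\theta\Gamma(\tau_c)=\E_\theta\varphi(T_c),\qquad\varphi(v)=\Gamma(\Phi(v_U)-\Phi(v_L)).
\]
The usual \emph{sharp} threshold has $\Gamma(\tau)=\I\{\tau\ge\gamma\}$. We also allow any smooth $\Gamma$ on $[-1,1]$, such as the distribution function of a slightly randomized threshold.

Two features of Theorem \ref{thm:exp} drive our procedure. First, $m_c/\sqrt c$ is nearly a polynomial in $1/c$. Second, the law of $V_c$ is nearly a polynomial in $c^{-1/2}$, and the law of $-V_c$ is the same polynomial evaluated at $-c^{-1/2}$. Each simulated count therefore supplies \emph{two} interpolation nodes. For distinct counts $c_0,\dots,c_{k-1}$, which we call anchors, define
\[
\lambda_i(c)=\prod_{j\ne i}\frac{1/c-1/c_j}{1/c_i-1/c_j},\qquad
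w_i^\pm(c)=\frac{\lambda_i(c)}2\left(1\pm\sqrt{\frac{c_i}c}\right),\qquad
\omega(c)=\prod_i\left|\frac1c-\frac1{c_i}\right|.
\]

\begin{algorithm}
\caption{Cluster Count from Reflected Probits}\label{alg}
\begin{algorithmic}[1]
\State Simulate $T_{c_i}$ at each anchor to obtain $m_{c_i}$ and the law of $V_{c_i}$.
\For{each candidate count $c$}
\State Set $\hat m_c=\sqrt c\sum_i\lambda_i(c)\,m_{c_i}/\sqrt{c_i}$.
\State Set $\hat\pi_c=\sum_i\{w_i^+(c)\,\E\varphi(\hat m_c+V_{c_i})+w_i^-(c)\,\E\varphi(\hat m_c-V_{c_i})\}$.
\EndFor
\State \Return the smallest candidate $\hat c$ with $\hat\pi_{\hat c}\ge1-\beta$.
\end{algorithmic}
\end{algorithm}

With $k=2$, Line 3 joins the points $(c_i,\sqrt{c_i}\,m_{c_i})$ by a line, and Line 4 combines four success rates. No information matrix or divergence needs to be computed. In practice, the expectations are averages over simulation repetitions. Our theorems concern the exact expectations.

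\begin{theorem}\label{thm:acc}
Fix $k\ge1$ and $A>1$, and let the anchors be distinct integers in $[n,An]$. The constant $C$ below does not depend on $n$, the anchors, or $c$.
\begin{enumerate}[label=(\alph*)]
\item If $\Gamma$ is smooth, then for every $c\ge1$,
\begin{equation}\label{eq:main}
|\hat\pi_c-\pi_c|\le C\sqrt c\,\prod_{i=0}^{k-1}\left|\frac1c-\frac1{c_i}\right|.
\end{equation}
\item Let the threshold be sharp and assume (A5). If $H_1$ is one-sided, \eqref{eq:main} holds for every $c\ge1$, uniformly in $\gamma\in(0,1)$. If both endpoints are finite, it holds for fixed $\gamma$ whenever $n/A\le c\le An$ and
\begin{equation}\label{eq:width}
\sqrt c\,(\rho_U-\rho_L)\ge2\Phi^{-1}((1+\gamma)/2)+1/A.
\end{equation}
\item Let the threshold be sharp, without (A5). Suppose that the anchors are at least $n/A$ apart, that $n/A\le c\le An$, and that \eqref{eq:width} holds if both endpoints are finite. Then $|\hat\pi_c-\pi_c|\le Cn^{-1/2}$.
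\end{enumerate}
\end{theorem}

We prove Theorem \ref{thm:acc} in Appendix A.3. Condition \eqref{eq:width} is mild: to first order, an equivalence trial has zero power until $\sqrt c(\rho_U-\rho_L)$ exceeds $2\Phi^{-1}((1+\gamma)/2)$. The theorem covers type I error rates, since $\delta(\theta)$ may be an endpoint. It also covers assurance. If Algorithm \ref{alg} is applied conditionally on $\theta$, the uniform bounds can be averaged over any design prior supported on scenarios that satisfy the hypotheses.

For two anchors and $c$ of order $n$, the bound \eqref{eq:main} is $O(n^{-3/2})$. Adding one cluster changes power by an amount of order $1/n$, so this accuracy is enough to distinguish consecutive counts.

\begin{corollary}\label{cor:count}
Let $k=2$, let the candidates be the integers in $[n/A,An]$, and suppose that Theorem \ref{thm:acc}(a) or (b) applies to all of them. Let $c^*$ be the smallest candidate with $\pi_c\ge1-\beta$, where a minimum over no candidates is $\infty$. Then $\hat c=c^*$ for all $\beta$ outside a set of Lebesgue measure $O(n^{-1/2})$.

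Suppose further that (A5) holds, the sharp threshold is fixed, and $H_1$ is one-sided and true with $1/A\le\sqrt n|\rho|\le A$. Then, for large $n$ and every $\beta$, we have $|\hat c-c^*|\le1$ whenever both counts are finite.
\end{corollary}

\section{Optimality of the Procedure}\label{sec:opt}

We call a procedure \emph{simulation-based} if it depends on the scenario and the prior only through the laws of $\tau_{c_0},\dots,\tau_{c_{k-1}}$. Algorithm \ref{alg} with a one-sided hypothesis is of this type, as is the interpolation step of \citet{HG}. If two designs have the same laws at the anchors, every such procedure errs on one of them by at least half the difference between their powers.

\begin{theorem}\label{thm:low}
Fix a sharp threshold $\gamma\in(0,1)$.
\begin{enumerate}[label=(\alph*)]
\item For each $k$, there are a normal model, a prior, a one-sided hypothesis, and a compact set of scenarios satisfying (A1)--(A5) with the following property. For any $k$ anchors and any $c\ge1$, two scenarios have the same law of $\tau_{c_i}$ at every anchor, while their powers at $c$ differ by at least $\kappa\min\{1,\sqrt c\,\omega(c)\}$.
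\item If $k=1$, $c_0=n$ is large, $\gamma>1/2$, and $\beta<1/2$, then two such scenarios can be chosen whose optimal counts in $[n,3n]$ differ by at least $\kappa\sqrt n$.
\item Let the data be Bernoulli with $\theta=1/2$. For every large $c$, there are a one-sided hypothesis and two priors, arbitrarily close to the uniform prior in any $C^N$ norm, that give the same law of $\tau_{c'}$ for all $c'<c$ and powers at $c$ that differ by at least $\kappa c^{-1/2}$.
\end{enumerate}
\end{theorem}

We prove Theorem \ref{thm:low} in Appendix A.4. Consider one-sided hypotheses under (A5), with $\hat\pi_c$ truncated to $[0,1]$. Theorems \ref{thm:acc}(b) and \ref{thm:low}(a) show that the minimax error is of exact order $\min\{1,\sqrt c\,\omega(c)\}$, for every $k$, every set of anchors in $[n,An]$, and every target $c$. Part (b) shows that two anchors are necessary for Corollary \ref{cor:count}. Part (c) shows that (A5) cannot be dropped from Theorem \ref{thm:acc}(b), and that the rate in Theorem \ref{thm:acc}(c) is optimal when $c$ exceeds the anchors.

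\section{Extensions for More Complex Designs}\label{sec:ext}

The proofs of \eqref{eq:mean} and \eqref{eq:exp} apply to any fixed number of probits. Theorem \ref{thm:acc}(a) therefore holds for several estimands, each satisfying (A1)--(A4), and any $\varphi$ that is bounded together with its derivatives.

It also holds for interim analyses after $a_1c<\dots<a_Tc$ clusters, where the $a_l$ are fixed integers. To see this, set $a_0=0$ and group the clusters into $c$ independent blocks, each containing $a_l-a_{l-1}$ clusters from stage $l$. By Lemma \ref{lem:rep}, the vector of all interim probits is, up to a negligible error, $\sqrt c$ times a smooth function of $1/c$ and a mean over blocks in $\mathcal H^T$. This is all that the proof uses. We do not treat sharp thresholds in these designs.

\section{Discussion}\label{sec:disc}

We have shown that two simulated cluster counts determine the true power curve to order $n^{-3/2}$ under the conditions of Theorem \ref{thm:acc}(a) or (b), and that no simulation-based procedure has a better worst-case order. The gain comes from working with probits and reflecting their residuals.

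The results have limits. The constants are not explicit, and we have not run numerical studies. Monte Carlo error must be added to our bounds. It can dominate them, especially when closely spaced anchors make the weights large. We analyze the exact posterior of $\delta(\vartheta)$, without the additional error from Markov chain Monte Carlo or Bayesian-bootstrap marginalization. Finally, the tuberculosis example of \citet{HG} has discrete data, so it lies outside Theorem \ref{thm:acc}(b). For such data, our higher-order guarantee requires a randomized threshold.

\appendix
\section{Proofs}

\subsection{Proof of Lemma \ref{lem:rep}}

Let $\mathcal H$ be a Sobolev space on $\Theta_0$ of large order, and let $X_j=\log f(D_j;\cdot)-M_\theta$. The evaluations $(g,\vartheta)\mapsto\partial^\alpha g(\vartheta)$ have any prescribed finite smoothness once the order is large enough. So does any function built from them by a fixed number of smooth compositions, applications of the implicit function theorem, and differentiations or integrations over compact sets in finite-dimensional variables. We call such functions \emph{regular}.

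By (A1) and Scheff\'e's lemma, $\theta\mapsto M_\theta$ is continuous into $\mathcal H$. By compactness, it suffices to work near one scenario $(\theta_0,t_0)$, with $(g,t)$ near $(M_{\theta_0},t_0)$ and $\varepsilon=1/c$ small. Bounded values of $c$ are absorbed into the constants.

\emph{Step 1: the tail probability.} We claim that there are regular functions $R(g,t)$ and $B(g,t,\varepsilon)$, with $1+RB>0$, such that
\begin{equation}\label{eq:tail}
\frac{\int_{\Theta_0\cap\{\delta\ge t\}}e^{cg}}{\int_{\Theta_0}e^{cg}}=\bar\Phi(\sqrt cR)+c^{-1/2}\phi(\sqrt cR)\{B+O(c^{-N})\}.
\end{equation}
Near $\theta_0$, and near $\theta_0^*$ if $\delta(\theta_0)\ne t_0$, use local coordinates $(\delta,u)$. By (A2) and (A3), $g$ has a nondegenerate local maximizer $\hat u(\delta)$ in $u$, with value $g_*(\delta)$. The regular coordinate
\[
y_2=\Big\{-2\int_0^1(1-a)\,\partial_u^2g(\delta,\hat u+a(u-\hat u))\,da\Big\}^{1/2}(u-\hat u)
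\]
satisfies $g=g_*(\delta)-|y_2|^2/2$. Near $\theta_0$, the same formula applied to $g_*$ gives an increasing coordinate $y_1(\delta)$ with $g=\max g-(y_1^2+|y_2|^2)/2$. Away from $\theta_0$, the function $g$ stays a fixed amount below its maximum.

Suppose first that $\delta(\theta_0)=t_0$, and set $R=y_1(t)$. Change variables to $(y_1,y_2)$, insert a smooth cutoff, and integrate out $y_2$ by Taylor's theorem. Up to a common factor, the integrals over the two sides of the surface become
\[
\E[h(Y)+O(\varepsilon^N);\,Y\ge R]\quad\text{and}\quad\E[h(Y)+O(\varepsilon^N);\,Y<R].
\]
Here $Y\sim\mathcal N(0,\varepsilon)$, and $h$ is regular, polynomial in $\varepsilon$, and positive at $Y=\varepsilon=0$. The discarded parts are $O(e^{-\kappa c})$, which is $O(\varepsilon^N\phi(\sqrt cR))$ once the neighborhood is so small that $R^2<\kappa$. With $h^\flat(y)=\int_0^1h'(ay)\,da$, integration by parts gives
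\[
\E[h(Y);Y\ge R]=h(0)\bar\Phi(\sqrt cR)+\sqrt\varepsilon\,\phi(\sqrt cR)h^\flat(R)+\varepsilon\,\E[(h^\flat)'(Y);Y\ge R].
\]
The identity for $Y<R$ has $\Phi$ in place of $\bar\Phi$ and the opposite sign on the middle term. Iterate the identity for the smaller tail, whose probability is $O(\phi(\sqrt cR))$. The accumulated coefficient of $\bar\Phi$ or $\Phi$ equals the total integral to the order considered. Dividing by it gives \eqref{eq:tail}, and $1+RB>0$ because $R$ is near zero.

Suppose next that $\delta(\theta_0)<t_0$; the reverse case is symmetric. Set $R=\{2(\max g-g_*(t))\}^{1/2}$. By (A3), $g_*'(t)<0$, so $y_1=g_*(t)-g_*(\delta)$ is a coordinate near $\theta_0^*$. There $g=g_*(t)-y_1-|y_2|^2/2$, and the region of integration is $y_1\ge0$. By uniqueness in (A3), the rest of the region is exponentially negligible. Taylor expansion of the Jacobians shows that the ratio in \eqref{eq:tail} is $c^{-1/2}\phi(\sqrt cR)\{B_1+O(c^{-N})\}$ with $B_1>0$ regular. The expansion of Mills' ratio now gives \eqref{eq:tail} with $B=B_1-1/R+O(\varepsilon)$. Hence $1+RB=RB_1+O(\varepsilon)>0$.

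\emph{Step 2: inversion.} Define $\xi(R,B,\varepsilon)$ by $\int_0^\xi e^{-Ry-\varepsilon y^2/2}\,dy=-B$. At $\varepsilon=0$, the solution is $-R^{-1}\log(1+RB)$, read as $-B$ if $R=0$. By the implicit function theorem, $\xi$ is smooth for small $\varepsilon$. A change of variable shows that
\[
\bar\Phi(\sqrt cR+\xi/\sqrt c)=\bar\Phi(\sqrt cR)+c^{-1/2}\phi(\sqrt cR)B.
\]
Thus the ratio in \eqref{eq:tail} equals $\bar\Phi(\sqrt c\,(R+\varepsilon\xi)+O(c^{-N}))$.

\emph{Step 3: substitution.} Take $g=\ell_c+\varepsilon\log p=M_\theta+\bar X+\varepsilon\log p$. The Marcinkiewicz--Zygmund inequality bounds each moment of $\sqrt c\|\bar X\|$. Hence $g$ is in the chosen neighborhood with probability $1-O(c^{-N})$. By (A4), with the same probability, the unnormalized posterior mass outside $\Theta_0$ is at most $e^{c(M_\theta(\theta)-K-\eta)}$. If the neighborhood is small, then
\[
\phi(\sqrt cR)\int_{\Theta_0}e^{cg}\ge\kappa c^{-d/2}e^{c(M_\theta(\theta)-K-\eta/2)}.
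\]
The outside mass is therefore absorbed into the remainder in \eqref{eq:tail}. Define $F(z,\varepsilon)$ as $R+\varepsilon\xi$ evaluated at $g=M_\theta+z+\varepsilon\log p$, multiplied by a smooth cutoff in $\|z\|^2+\varepsilon^2$. This proves the representation, and $F(0,0)=R(M_\theta,t)=\rho$.

Differentiating $R^2/2=\max g-g_*(t)$ gives $\partial_1F(0,0)z=\{z(\theta)-z(\theta^*)\}/\rho$ when $\rho\ne0$. As $t\to\delta(\theta)$, we have $(\theta^*-\theta)/\rho\to\Lambda^{-1/2}\mathcal I^{-1}\nabla\delta$. So $\partial_1F(0,0)X_j=\psi(D_j)$ in both cases, and $\sigma$ is continuous on $\Xi$. It equals one when $\rho=0$. Otherwise it is positive, because two distinct positive densities cannot have a constant ratio. \qed

\medskip
We record two further facts for a pair of endpoints with $\Delta=\delta_U-\delta_L$:
\begin{equation}\label{eq:pair}
\rho_U-\rho_L\ge\kappa\Delta,\qquad\text{the first derivatives of }F_U-F_L\text{ are }O(\Delta).
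\end{equation}
The first holds because $\rho$ is nondecreasing in $t$ and $\partial_tR>0$ in both cases of Step 1. For the second, use the same neighborhood for both endpoints when $\Delta$ is small, and note that $F$ is smooth in $t$. For other $\Delta$, it is immediate.

\subsection{Proofs of Theorem \ref{thm:exp} and Corollary \ref{cor:logit}}

Take $N$ in Lemma \ref{lem:rep} large in terms of $J$. Let $Z=\sqrt c\bar X$ and
\[
\Upsilon(z,x)=\frac{F(xz,x^2)-F(0,0)}x=\int_0^1\{\partial_1F(axz,a^2x^2)z+2ax\,\partial_2F(axz,a^2x^2)\}\,da.
\]
The derivatives of $\Upsilon$ of order less than $N$ are bounded by polynomials in $\|z\|$. Also $\Upsilon(-z,-x)=-\Upsilon(z,x)$. By Lemma \ref{lem:rep}, $T_c$ can be replaced by $\sqrt c\rho+\Upsilon(Z,x)$.

\emph{Part (a).} We use Theorem 2.1 of \citet{CS}. Let $S=\sum_jg_j(X_j)$ be a sum of independent centered terms with total variance one. Let $e$ be a statistic, and let each $e_j$ depend only on $(X_l)_{l\ne j}$. Then
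\[
\sup_v|\Pr(S+e\le v)-\Phi(v)|\le6.1\sum_j\E|g_j|^3+\E|Se|+\sum_j\E|g_j(e-e_j)|.
\]
Take $g_j=x\psi(D_j)/\sigma$, $e=e(Z)$, and $e_j=e(Z-xX_j)$. The right side is $O(x)$ for any function $e$ satisfying
\begin{equation}\label{eq:e}
|e(0)|\le Cx,\qquad\|\partial e(z)\|\le Cx(1+\|z\|),
\end{equation}
since then $|e-e_j|\le Cx^2\|X_j\|(1+\|Z\|+\|X_j\|)$. The choice $e(z)=\{\Upsilon(z,x)-\partial_1F(0,0)z\}/\sigma$ satisfies \eqref{eq:e} and proves (a).

\emph{Part (b).} Let $h(z,x)$ have derivatives up to order $3J$ bounded by a fixed polynomial in $\|z\|$. Let $W$ be a centered Gaussian element of $\mathcal H$ with the covariance of $X_1$. Define commuting operators in $z$ by $\mathsf Sh(z)=\E h(z+xX_1)$ and $\mathsf Ph(z)=\E h(z+xW)$. Two moments match, so Taylor's theorem gives $(\mathsf S-\mathsf P)^mh=O(|x|^{3m})$ for $m\le J$, with a polynomial weight in $\|z\|$. For $c>2J$, we use the algebraic identity
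\[
\mathsf S^c=\sum_{m<J}\binom cm\mathsf P^{c-m}(\mathsf S-\mathsf P)^m+\sum_{a=0}^{c-J}\binom{c-1-a}{J-1}\mathsf S^a\mathsf P^{c-J-a}(\mathsf S-\mathsf P)^J.
\]
The coefficients in the last sum add up to $\binom cJ$, so it contributes $O(c^Jx^{3J})=O(x^J)$ at $z=0$. Hence $\E h(Z,x)=H_h(x)+O(x^J)$, where
\[
H_h(x)=\sum_{m<J}\binom{x^{-2}}m\sum_{i=0}^m(-1)^{m-i}\binom mi\,\E h\Big(x\sum_{l\le i}X_l+\sqrt{1-ix^2}\,W,\ x\Big).
\]
This formula makes sense for small $x$ of either sign. The inner sum equals $\E[(\mathsf S-\mathsf P)^mh](\sqrt{1-mx^2}\,W)$, so it is $O(|x|^{3m})$. It is also $C^{3J}$ in $x$. The binomial coefficient is $x^{-2m}$ times a polynomial. It follows that $H_h(x)=\sum_{j<J}\mu_j(h)x^j+O(|x|^J)$, with $\mu_j(h)$ bounded and linear in $h$. Since $W$ and $-W$ have the same law, replacing $h(z,x)$ by $h(-z,-x)$ replaces $H_h(x)$ by $H_h(-x)$. It therefore multiplies $\mu_j(h)$ by $(-1)^j$.

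Taking $h=\Upsilon$ shows that $\E\Upsilon(Z,x)=b(x)+O(x^J)$ for an odd polynomial $b$. Because $F$ is bounded, truncation at $\pm c$ affects only the exceptional event when $c$ is large. This proves \eqref{eq:mean}. Thus $V_c$ is within $O(x^J)$ of
\[
\tilde V=\Upsilon(Z,x)-b(x),
\]
except with probability $O(x^J)$. Taking $h=\varphi(\Upsilon-b)$ proves \eqref{eq:exp} with $\nu_j(\varphi)=\mu_j(h)$. The argument so far applies equally to vector-valued $F$.

In the scalar case, put $W_0=\partial_1F(0,0)W\sim\mathcal N(0,\sigma^2)$. Each $\nu_j(\varphi)$ is a finite sum of terms $\E[\varphi^{(l)}(W_0)Q]$, where $Q$ is a polynomial in $W,X_1,\dots,X_J$. The conditional mean $\E[Q\mid W_0]$ is a polynomial in $W_0$ with bounded coefficients. Integrating by parts gives $\nu_j(\varphi)=\int\varphi q_j\phi_\sigma$, with $q_0=1$.

\emph{Part (c).} This is the case $G(v)=\pm v+a$ of the next lemma. In that lemma, $F$ and $\psi$ may have one entry for each endpoint. By continuity and compactness, finitely many sets $I\times I'$ suffice in (A5).

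\begin{lemma}\label{lem:sharp}
Let $G$ be smooth, with bounded derivatives of each positive order. Suppose that, on a set $I\times I'$ from (A5), $\nabla G(v)\cdot\partial_y\psi(D)$ has constant sign and absolute value at least $\kappa$, for all $v$. Then \eqref{eq:exp} holds for $\varphi=\I\{G\ge0\}$, with bounded coefficients $\nu_j(\varphi)$ and remainder $O(x^J)$. Moreover, $\Pr(|G(\pm V_c)|\le h)=O(h+x^J)$ for $h\ge0$.
\end{lemma}

\begin{proof}
Apply the construction above with $J+1$ in place of $J$. Put $L=3J+3$ and $N'=LJ(J+2)$.

\emph{Smoothness of the law.} Let $\varrho$ be the density proportional to $\exp\{-1/(1-y^2)\}$, rescaled to $I$. Every derivative of $\log\varrho$ has all moments under $\varrho$. Since $f$ is bounded below on $I\times I'$, we can generate the clusters so that each is independently \emph{free} with a fixed probability $\pi_0>0$. In a free cluster, $d'\in I'$, and $y$ is drawn independently from $\varrho$.

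Let $\mathcal J$ index the free clusters, and condition on everything except $(y_j)_{j\in\mathcal J}$. Put $\mathcal L=c^{-1/2}\sum_{j\in\mathcal J}\partial_{y_j}$. Then $\|\mathcal L^l\bar X\|=O(c^{-l/2})$, so $\mathcal L^lG(\tilde V)=O(1)$ for $1\le l\le N$. Also
\[
\mathcal LG(\tilde V)=\frac1c\sum_{j\in\mathcal J}\nabla G(\tilde V)\cdot\partial_y\psi(D_j)+O(\|\bar X\|+1/c).
\]
Let $\chi$ be the product of $\I\{|\mathcal J|\ge\pi_0c/2\}$ and a smooth cutoff in $\|\bar X\|^2$ with small fixed support. For large $c$, $|\mathcal LG|$ is bounded below where $\chi\ne0$, and $\E(1-\chi)=O(x^{N'})$. For the remaining $c$, take $\chi=0$.

Write $e^{isG}=(is\mathcal LG)^{-1}\mathcal Le^{isG}$ and integrate by parts $N'+2$ times against $\prod_j\varrho(y_j)$. There are no boundary terms. The resulting factors are bounded functions times polynomials in
\[
c^{-l/2}\sum_{j\in\mathcal J}(\log\varrho)^{(l)}(y_j),\qquad l\ge1.
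\]
These sums have bounded moments. For $l=1$ the summands are centered, and for $l\ge2$ we have $c^{1-l/2}\le1$. Hence $|\E\chi e^{isG(\tilde V)}|\le C(1+|s|)^{-N'-2}$. The $\chi$-weighted law of $G(\tilde V)$ therefore has a density with $N'$ bounded derivatives. This gives the last assertion of the lemma and allows us to interchange $V_c$ and $\tilde V$.

\emph{Passage to the indicator.} Let $\mathcal K$ be the integral from $-\infty$ of a Schwartz function with total integral one and all higher moments zero. For $0<h\le1$, put $\varphi_h=\mathcal K(G/h)$, so that $\|\varphi_h\|_L\le Ch^{-L}$. The smoothness just proved and part (b) give, for every $c$,
\begin{equation}\label{eq:moll}
\Big|\Pr(G(\tilde V)\ge0)-\sum_{j\le J}x^j\nu_j(\varphi_h)\Big|\le C(h^{N'}+x^{J+1}h^{-L}).
\end{equation}
Subtract the inequalities for $h$ and $h'\in[h/2,h]$. Evaluate the result at $c=c',2c',\dots,(J+1)c'$, where $c'=\lceil h^{-2L(J+1)}\rceil$. Inverting the resulting Vandermonde system gives
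\[
|\nu_j(\varphi_h)-\nu_j(\varphi_{h'})|\le C(h^{N'-LJ(J+1)}+h^{LJ})\le Ch^{LJ}.
\]
So $\nu_j(\varphi_h)$ converges to a bounded limit $\nu_j(\varphi)$, with error $O(h^{LJ})$. Taking $h=x^{1/L}$ in \eqref{eq:moll} proves the expansion for $V_c$. The same argument applies to $G(-\,\cdot)$, and the signs $(-1)^j$ pass to the limit.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:logit}]
Suppose that the relevant endpoint is $\delta_U$; otherwise replace $\delta$ by $-\delta$. By Lemma \ref{lem:rep}, $T_c/\sqrt c$ is within any fixed distance of $\rho$ at each endpoint, with probability $1-O(c^{-N})$. The posterior tail at the other endpoint is then exponentially smaller. Hence $\logit\tau_c=\logit\Phi(T_c(\delta_U))+O(e^{-\kappa c})$ with the same probability.

By Theorem \ref{thm:exp}(a), the $u$-quantile of $T_c$ is $Q_c=\sqrt c\rho+\sigma\Phi^{-1}(u)+O(x)$, locally uniformly in $u$. The first claim follows from $\logit\Phi(y)=\operatorname{sign}(y)(y^2/2+\log|y|)+O(1)$ as $|y|\to\infty$.

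Under (A5), Theorem \ref{thm:exp}(c) with $J=2$ refines the remainder to $xe(u)+O(x^2)$, with $e$ smooth. Thus $Q_{c+1}-Q_c=\rho/(2\sqrt c)+O(1/c)$. The derivative of $\logit\Phi(y)$ is $|y|+O(1/|y|)$, which gives the second claim.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:acc} and Corollary \ref{cor:count}}

At an anchor, $\hat\pi_c=\pi_c$. So let $c$ not be an anchor, put $x_i=c_i^{-1/2}$, and take $J=4k+2$. Distinct positive integers $a,a'$ satisfy $|1/a-1/a'|\ge1/(2a^2)$. Therefore $\omega(c)\ge(2c^2)^{-k}$ and $|\lambda_i(c)|\le Cn^{2k}\omega(c)$. It follows that
\begin{equation}\label{eq:rem}
x^J+\sum_i\big(|w_i^+|+|w_i^-|+\sqrt{c/c_i}\,|\lambda_i|\big)x_i^J\le C\sqrt c\,\omega(c).
\end{equation}
This bound controls all remainders below.

By \eqref{eq:mean}, $m_c/\sqrt c$ is a polynomial in $1/c$ with bounded coefficients, plus $O(x^{J+1})$. The $\lambda_i$ are the Lagrange weights for the nodes $1/c_i$. The usual interpolation error formula and \eqref{eq:rem} give
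\begin{equation}\label{eq:mhat}
|\hat m_c-m_c|\le C\sqrt c\,\omega(c).
\end{equation}

\emph{Part (a) and the one-sided case of (b).} Hold $\hat m_c$ fixed and let
\[
P(y)=\sum_{j<J}\nu_j(\varphi(\hat m_c+\cdot))\,y^j.
\]
Its coefficients are bounded, since translation does not affect the bounds in \eqref{eq:exp} or Lemma \ref{lem:sharp}. These results give
\[
\E\varphi(\hat m_c\pm V_{c_i})=P(\pm x_i)+O(x_i^J),\qquad\E\varphi(\hat m_c+V_c)=P(x)+O(x^J).
\]
The $w_i^\pm$ are the Lagrange weights at $x$ for the $2k$ nodes $\pm x_i$. The error from interpolating $P$ is therefore $O(\prod_i|x^2-x_i^2|)=O(\omega(c))$. By \eqref{eq:rem},
\[
|\hat\pi_c-\E\varphi(\hat m_c+V_c)|\le C\sqrt c\,\omega(c).
\]
Replacing $\hat m_c$ by $m_c$ changes the last expectation by $O(|\hat m_c-m_c|+x^J)$. This follows from smoothness in (a), and from the last assertion of Lemma \ref{lem:sharp} in (b). Now \eqref{eq:mhat} gives \eqref{eq:main}.

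\emph{The two-sided case of (b).} We may assume that $n$ is large. Put $s=\sqrt c(\rho_U-\rho_L)$ and $s_0=2\Phi^{-1}((1+\gamma)/2)$. For $S>s_0$, the function $a\mapsto\bar\Phi(a)+\bar\Phi(S-a)$ is symmetric about $S/2$, decreases to the left of $S/2$, and crosses $1-\gamma$ at a unique $r(S)<S/2$. Implicit differentiation shows that, on $[s_0+1/(4A),\infty)$, each derivative of $r$ is bounded and $r'(S)=O(e^{-S})$.

Let $s'=\max\{s/2,\,s_0+1/(2A)\}$. Modify $r$ to the left of $s'$ so that it is smooth on $\R$, with bounded derivatives and $\sup|r'|=O(e^{-s/2})$. Define
\[
G_U(v)=v_U-r(v_U-v_L),\qquad G_L(v)=-v_L-r(v_U-v_L).
\]
On the set $\{v_U-v_L\ge s'\}$, we have
\begin{equation}\label{eq:split}
\varphi=\I\{G_U\ge0\}+\I\{G_L\ge0\}-1.
\end{equation}

By \eqref{eq:pair}, $\Delta=O(sn^{-1/2})$. At $c$ and at each anchor, the two entries of $V$ therefore differ by $O(sn^{-1/4})$, except with probability $O(n^{-J/2})$. The entries of $m_c$, and those of $\hat m_c$, differ by $s+O(n^{-1/2})$. Condition \eqref{eq:width} gives $s-s'\ge\kappa s$. So \eqref{eq:split} can be used in every expectation above, with a total error covered by \eqref{eq:rem}. Finally, \eqref{eq:pair} gives
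\[
\nabla G_U\cdot\partial_y\psi=\partial_y\psi_U+O(e^{-s/2}\Delta)=\partial_y\psi_U+O(n^{-1/2}),
\]
and similarly for $G_L$. Lemma \ref{lem:sharp} applies to both indicators, and the preceding argument proves \eqref{eq:main}.

\emph{Part (c).} The weights are now bounded and sum to one, and both $m_c$ and $\hat m_c$ equal $\sqrt c\rho+O(n^{-1/2})$. For a one-sided hypothesis, Theorem \ref{thm:exp}(a) shows that $\pi_c$ and all $2k$ expectations in Line 4 are within $O(n^{-1/2})$ of the same normal probability.

For two endpoints, use \eqref{eq:split}, whose derivation did not need (A5). As a function of $Z$, the term $r(v_U-v_L)-r(s)$ has value $O(n^{-1/2})$ at zero and derivative $O(e^{-s/2}\Delta)=O(n^{-1/2})$. It can thus be included in $e$ in \eqref{eq:e}, and the same conclusion holds for each indicator. \qed

\begin{proof}[Proof of Corollary \ref{cor:count}]
If $\hat c\ne c^*$, then $1-\beta$ lies between $\pi_c$ and $\hat\pi_c$ for some candidate $c$. Such values of $\beta$ have measure at most $\sum_c|\hat\pi_c-\pi_c|=O(n\cdot n^{-3/2})$.

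For the second claim, assume by symmetry that $H_1$ is $\delta<t$. Theorem \ref{thm:exp}(b) and (c) with $J=3$ give
\[
\pi_{c+1}-\pi_c=\phi_\sigma(\Phi^{-1}(\gamma)-\sqrt c\rho)\,\frac\rho{2\sqrt c}+O(n^{-3/2})\ge\frac\kappa n.
\]
For large $n$, it follows that $\pi_{c-1}<\hat\pi_c<\pi_{c+1}$ at every candidate. Hence $|\hat c-c^*|\le1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:low}}

\emph{Part (a).} Let $d=k+1$ and $D_j\sim\mathcal N_d(\vartheta,I_d)$, with independent priors $\vartheta_l\sim\mathcal N(0,1/l)$. Take $\delta(\vartheta)=\sum_l\vartheta_l$ and $H_1:\delta<0$. Here $\KL(\theta,\vartheta)=|\theta-\vartheta|^2/2$ and $\psi$ is linear. So (A1)--(A5) hold for $\theta$ in any fixed closed ball if $\Theta_0$ is a large ball.

Put $s_c^2=\sum_l(c+l)^{-1}\asymp1/c$. The probit $T_c$ is exactly normal, with mean and variance
\[
\mu_c(\theta)=-\frac c{s_c}\sum_l\frac{\theta_l}{c+l},\qquad v_c=\frac1{s_c^2}\sum_l\frac c{(c+l)^2}\in\Big[\frac1{k+2},1\Big].
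\]
Define $e\in\R^d$ by the partial fraction expansion
\[
\frac{\prod_{i=0}^{k-1}(y/c_i-1)}{\prod_{l=1}^{k+1}(y+l)}=\sum_{l=1}^{k+1}\frac{e_l}{y+l}.
\]
The residues satisfy $|e_l|\le(k+2)^k$ for all choices of anchors. Thus $\mu_{c_i}(e)=0$ at every anchor, while
\[
|\mu_c(e)|=\frac{c^{k+1}\omega(c)}{s_c\prod_l(c+l)}\asymp\sqrt c\,\omega(c).
\]
Let $\theta=-a(1,\dots,1)$ with $a=\Phi^{-1}(\gamma)/(cs_c)$, which is bounded. The scenarios $\theta$ and $\theta+e$ have the same laws at the anchors. At $c$, the first has power $1/2$, and the second has power $\Phi(\mu_c(e)/\sqrt{v_c})$. This proves (a).

\emph{Part (b).} Choose $a$ instead so that $\theta$ has power $1-\beta$ at $2n$. Then $a\asymp n^{-1/2}$. The formulas for $\mu_c$ and $v_c$ show that this power curve increases on $[n,3n]$, with increments of exact order $1/n$. Its optimal count is therefore $2n$. One of $\theta\pm e$ has power larger by at least $\kappa n^{-1/2}$ throughout $[3n/2,2n]$. Its optimal count is at most $2n-\kappa'\sqrt n$ for some $\kappa'>0$.

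\emph{Part (c).} Let $S$ be the number of successes and $s=\lfloor c/2\rfloor$. Take $H_1:\vartheta<t$, where $t=1/2+O(c^{-1/2})$ is the $\gamma$-quantile of the $\mathrm{Beta}(s+1,c-s+1)$ distribution. Under the uniform prior, $\tau_c$ is strictly decreasing in $S$ and equals $\gamma$ at $S=s$.

Let $h$ be the $c$th derivative of a nonzero, nonnegative smooth function supported in $(1/8,1/4)$. Integration by parts shows that $h$ is orthogonal to all polynomials of degree less than $c$, but not to $\vartheta^s(1-\vartheta)^{c-s}$. For small $\epsilon>0$, consider the priors $1\pm\epsilon h$. Since $h$ is supported in $H_1$, they give identical posterior probabilities for every sample with fewer than $c$ clusters. With $c$ clusters and $S=s$, one gives $\tau_c>\gamma$ and the other gives $\tau_c<\gamma$. All other decisions agree when $\epsilon$ is small enough. The powers therefore differ by $\Pr(S=s)\ge\kappa c^{-1/2}$. \qed

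\end{document}
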